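\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{df}[prop]{Definition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fj}{\mathbin{\mathrlap{+}\times}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rt}{\mathrm{t}}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}

\title[Noncommutative Borsuk--Ulam theorems]{Noncommutative Borsuk--Ulam theorems\\
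and the values of the local-triviality\\ and Rokhlin dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a noncommutative Borsuk--Ulam theorem for all free actions of all non-trivial compact
quantum groups: a unital C*-algebra with such an action admits no equivariant $*$-homomorphism to
its free noncommutative join with the quantum group. The same method shows that the $n$-universal
bundle of Gardella, Hajac, Tobolski and Wu has local-triviality dimension exactly~$n$. For the
equivariant join, we prove the Borsuk--Ulam statement conjectured by these authors for every
non-trivial finite quantum group. Finally, we show that, for every non-trivial compact Lie group,
the Rokhlin dimension of actions on simple unital AH algebras takes all non-negative integer values,
both with and without commuting towers.
\end{abstract}

\maketitle
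{\small\tableofcontents}

\section{Introduction}\noindent
Noncommutative topology treats unital C*-algebras as compact spaces, and free actions of compact
quantum groups on them as principal bundles. Constructions tend to survive this change of language
better than obstructions do, because classical obstructions are computed on points, and a
C*-algebra may have none. The Borsuk--Ulam theorem is a basic test case. In its general form
\cite{CDT}, it says that, for a non-trivial compact group~$G$, there is no equivariant map
$E_{n+1}G\to E_nG$, where $E_nG$ is the join of $n+1$ copies of~$G$. This is why there are
principal $G$-bundles that need arbitrarily many trivializing open sets.

Baum, D\k{a}browski and Hajac \cite{BDH} conjectured that a free action $\delta$ of a non-trivial
compact quantum group $\G$ on a unital C*-algebra $A$ never admits an equivariant $*$-homomorphism
from $A$ to the \emph{equivariant join} $A\circledast^\delta C(\G)$. Building on work of Passer
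\cite{Pa}, this was proved in \cite{DHN} when $\G$ has a non-trivial finite classical subgroup.
Recently, Chirvasitu and A.~D\k{a}browski \cite{CD} showed that the conjecture fails for the
$p$-adic integers. This leaves the question of which Borsuk--Ulam theorem is true for all compact
quantum groups.

Gardella, Hajac, Tobolski and Wu \cite{GHTW} approached the conjecture through dimension theory.
They introduced the \emph{free join} $A\fj C(\G)$, whose iterates $C(E_n^{\fj}\G)$ govern their
local-triviality dimension. The iterated equivariant joins $C(E_n^\Delta\G)$ govern the strong
variant of this dimension. They conjectured that there is no equivariant $*$-homomorphism
$C(E_n^\Delta\G)\to C(E_{n+1}^\Delta\G)$, and raised the analogous conjecture for free joins
\cite[Section~6]{GHTW}. Their results on both problems rely on classical subgroups. They identified
lower bounds as the central difficulty, and explained it by showing that free joins have the
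$K$-theory of a point. They also observed that the same difficulty affects the Rokhlin dimension
of \cite{HWZ,Ga}.

In this paper, we obtain sharp lower bounds for each of these dimensions.
\begin{enumerate}
\item \emph{For every free action of every non-trivial compact quantum group $\G$ on a unital
C*-algebra $A$, there is no equivariant $*$-homomorphism $A\to A\fj C(\G)$} (Theorem~\ref{main}).
Moreover, $C(E_n^{\fj}\G)$ has local-triviality dimension exactly~$n$ (Corollary~\ref{universal}).
This settles the conjecture on free joins. The results hold for every C*-completion of~$\G$, and
they include the $p$-adic integers.

\item \emph{For every non-trivial finite quantum group $\G$ and every $n$, there is no equivariant
$*$-homomorphism $C(E_n^\Delta\G)\to C(E_{n+1}^\Delta\G)$} (Theorem~\ref{finite}). Consequently, the
original conjecture of \cite{BDH} holds for all actions of such quantum groups with finite strong
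local-triviality dimension. Without a classical subgroup, the only case we know of in the literature
is $n=0$ \cite{DHN}.

\item \emph{For every non-trivial compact Lie group, finite groups included, and every $n$, there is
an action on a simple unital AH algebra whose Rokhlin dimension is exactly~$n$}
(Theorem~\ref{rokhlin}). Hirshberg and Phillips \cite{HP} obtained arbitrarily large finite values
on simple algebras for the version with commuting towers. Without commuting towers, the known
results bound the dimension by $1$ or $2$ under regularity assumptions \cite{BEMSW,GHV}. To our
knowledge, no action of a finite group on a simple C*-algebra was known to have a finite value
above~$2$.
\end{enumerate}

Each proof uses a substitute for the missing points. In (1), we use covariant representations
on $L^2(\G)$. Changing the phase of the Haar vector gives a circle action on the space of these
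representations, even when $\G$ has no classical subgroup. In (2), we use all finite-dimensional
representations at once, in the spirit of Lawson's deformation representation ring \cite{La}, and
run a cohomological Borsuk--Ulam argument over a fusion ring. In (3), we use joint eigenvectors
whose existence is forced by an Euler class. The inductive system there follows Villadsen \cite{Vi},
and the idea that such simple algebras can almost have characters is due to Robert and
R\o rdam~\cite{RR}.

Two limitations should be kept in mind. First, for a given action, the statement in (1) is weaker
than the conjecture of \cite{BDH}, since the free join maps to the equivariant one. By \cite{CD},
some weakening is unavoidable. Second, \cite[Conjecture~6.1]{GHTW} also predicts the ordinary
local-triviality dimension of $C(E_n^\Delta\G)$. In (2), we compute only the strong one.

{\bf Convention:} Tensor products of C*-algebras are minimal. Apart from cones and maps defined on
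them, C*-algebras are unital and non-zero, and $*$-homomorphisms are unital. We write $H:=C(\G)$,
and call $\G$ non-trivial if $H\neq\CC$.

\section{Noncommutative joins and the associated dimensions}

\subsection{Preliminaries on actions and joins}
We refer to \cite{NT} for compact quantum groups, and follow the terminology of \cite{GHTW}. Thus a
\emph{$\G$-C*-algebra} is a C*-algebra $A$ with an injective coaction $\delta\colon A\to A\otimes H$.
The action is \emph{free} if $(A\otimes1)\delta(A)$ spans a dense subspace of $A\otimes H$.

\begin{df}[\cite{BDH,GHTW}]
For $\G$-C*-algebras $A$ and $B$, the \emph{free join} and the \emph{equivariant join} are,
respectively,
\begin{align*}
A\fj B&:=\{f\in C([0,1],A\ast_\CC B)\mid f(0)\in A,\ f(1)\in B\},\\
A\circledast^\delta H&:=\{f\in C([0,1],A\otimes H)\mid f(0)\in\delta(A),\ f(1)\in1\otimes H\}.
\end{align*}
\end{df}

Here $A\ast_\CC B$ is the full unital free product. The coaction on $A\fj B$ comes from the one on
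$A\ast_\CC B$ that extends the coactions on $A$ and $B$. If it has a kernel, we divide by that
kernel. The coaction on $A\circledast^\delta H$ is $\id\otimes\Delta$. The assignments
$a\mapsto\delta(a)$ and $b\mapsto1\otimes b$ induce an equivariant $*$-homomorphism
$A\fj H\to A\circledast^\delta H$. Starting from $H$ for $n=0$, we put
\[
C(E_{n+1}^{\fj}\G):=C(E_n^{\fj}\G)\fj H,\qquad
C(E_{n+1}^\Delta\G):=C(E_n^\Delta\G)\circledast^\delta H.
\]
For a compact group $G$, we have $C(E_n^\Delta G)\cong C(E_nG)$ equivariantly.

\subsection{The local-triviality and Rokhlin dimensions}
Let $\rt\in C_0((0,1])$ be the identity function. We call an equivariant $*$-homomorphism
$C_0((0,1])\otimes H\to A$ a \emph{tower} in~$A$.

\begin{df}[\cite{GHTW}]
The \emph{local-triviality dimension} $\dim_{\rm LT}(A)$ is the least $d$ for which there are towers
$\rho_0,\ldots,\rho_d$ in $A$ with $\sum_j\rho_j(\rt\otimes1)=1$. The \emph{weak} dimension
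$\dim_{\rm WLT}(A)$ only requires this sum to be invertible. The \emph{strong} dimension
$\dim_{\rm SLT}(A)$ is the least $d$ for which there is an equivariant $*$-homomorphism
$C(E_d^\Delta\G)\to A$. In each case, the value is $\infty$ if there is no such~$d$.
\end{df}

By \cite[Section~3]{GHTW}, we have
\begin{equation}\label{known}
\dim_{\rm WLT}\leq\dim_{\rm LT}\leq\dim_{\rm SLT}
\qquad\text{and}\qquad
\dim_{\rm LT}(C(E_n^{\fj}\G))\leq n.
\end{equation}

Put $A_\infty:=\ell^\infty(\mathbb N,A)/c_0(\mathbb N,A)$. We state the next definition using the
correspondence \cite{WZ} between order zero maps and $*$-homomorphisms on cones.

\begin{df}[\cite{HWZ,Ga}]
Let $\alpha$ be an action of a compact metrizable group on a separable C*-algebra~$A$. The
\emph{Rokhlin dimension} $\dim_{\rm Rok}(\alpha)$ is the least $d$ for which there are towers
$\rho_0,\ldots,\rho_d$ in $A_\infty\cap A'$ with $\sum_j\rho_j(\rt\otimes1)=1$. Requiring their
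ranges to commute gives the Rokhlin dimension \emph{with commuting towers}
$\dim^{\rm c}_{\rm Rok}(\alpha)$.
\end{df}

\section{The coindex of an action of a compact quantum group}\label{sec:coindex}

In this section, we attach a space with a circle action to every $\G$-C*-algebra, and extract a
numerical invariant from it. Throughout, $\G$ is an arbitrary non-trivial compact quantum group.

\subsection{Regular representations}
Let $(L^2,\lambda,\xi)$ be the GNS triple of the Haar state $h$ on~$H$. The right regular
representation of $\G$ is the unitary $V$ on the Hilbert $H$-module $L^2\otimes H$ given by
\[
V(\lambda(a)\xi\otimes b)=(\lambda\otimes\id)(\Delta(a))(\xi\otimes b).
\]
For an irreducible representation $U$ of $\G$, let $H_U\subseteq H$ be the span of its matrix
coefficients, and put $L_U^2:=\lambda(H_U)\xi$. By the orthogonality relations, the map
$H_U\to L^2_U$ is bijective, and $L^2$ is the orthogonal sum of the finite-dimensional spaces
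$L_U^2$. For a $\G$-C*-algebra $A$, we write $A_U:=\{a\in A\mid\delta(a)\in A\otimes H_U\}$.

\begin{df}
A representation $\sigma\colon A\to B(L^2)$ of a $\G$-C*-algebra is \emph{regular} if
\begin{equation}\label{covariant}
(\sigma\otimes\id)(\delta(a))=V(\sigma(a)\otimes1)V^*\qquad\text{for all }a\in A.
\end{equation}
We denote by $X(A)$ the set of regular representations, with the topology of pointwise norm
convergence.
\end{df}

For example, $\lambda\in X(H)$. Let $P$ be the projection onto $\CC\xi$. For $z\in U(1)$, put
\[
w_z:=P+z(1-P),\qquad (z\cdot\sigma)(a):=w_z\sigma(a)w_z^*.
\]

\begin{lemma}\label{circle}
This formula defines a continuous action of $U(1)$ on $X(A)$. Moreover, for $\sigma\in X(A)$:
\begin{enumerate}
\item the state $\omega:=\langle\xi,\sigma(\cdot)\xi\rangle$ satisfies
$(\omega\otimes\id)(\delta(a))=\omega(a)1$ for all $a\in A$;
\item if $U$ is non-trivial and $a\in A_U$, then $\sigma(a)\xi\in L^2_U$ and
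$(z\cdot\sigma)(a)\xi=z\,\sigma(a)\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unitary $V$ fixes $\xi\otimes H$ pointwise. Hence it commutes with $P\otimes1$, and so with
$w_z\otimes1$. Thus $z\cdot\sigma$ satisfies \eqref{covariant}. Compressing \eqref{covariant} by
$P\otimes1$ gives~(1).

For $a\in A_U$, we have
\[
V(\sigma(a)\xi\otimes1)=(\sigma\otimes\id)(\delta(a))(\xi\otimes1)\in L^2\otimes H_U.
\]
If $U'$ is irreducible and inequivalent to $U$, then
$V(L^2_{U'}\otimes1)\subseteq L^2\otimes H_{U'}$. The spaces $L^2\otimes H_U$ and
$L^2\otimes H_{U'}$ are orthogonal for the scalar product $h(\langle\cdot,\cdot\rangle)$, which $V$
preserves. Therefore $\sigma(a)\xi\perp L^2_{U'}$, whence $\sigma(a)\xi\in L_U^2$. Finally,
$w_z^*\xi=\xi$, and $w_z$ acts on $L^2_U$ as the scalar~$z$.
\end{proof}

\subsection{The coindex and the local-triviality dimension}
Let $U(1)$ act on $S^{2m+1}\subseteq\CC^{m+1}$ by scalar multiplication, and put
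$S^{-1}:=\emptyset$.

\begin{df}
The \emph{coindex} of a $\G$-C*-algebra $A$ is
\[
\coind(A):=\sup\{m\geq-1\mid\text{there is a continuous $U(1)$-map }S^{2m+1}\to X(A)\}.
\]
\end{df}

An equivariant $*$-homomorphism $A\to B$ induces a $U(1)$-map $X(B)\to X(A)$, so that
\begin{equation}\label{monotone}
\coind(A)\geq\coind(B).
\end{equation}
The orbit of $\lambda$ shows that $\coind(H)\geq0$.

\begin{prop}\label{join}
For all $\G$-C*-algebras $A$ and $B$, we have
\[
\coind(A\fj B)\geq\coind(A)+\coind(B)+1.
\]
\end{prop}

\begin{proof}
If $X(A)$ or $X(B)$ is empty, apply \eqref{monotone} to the evaluation at an endpoint. Otherwise,
let $\sigma\in X(A)$ and $\tau\in X(B)$. The representation $\sigma\ast\tau$ of $A\ast_\CC B$
satisfies \eqref{covariant}, because the two sides of this equation are $*$-homomorphisms that agree
on $A$ and on~$B$. Hence so does $(\sigma\ast\tau)\circ\ev_t$ for $t\in[0,1]$. By \eqref{covariant},
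this representation vanishes on the kernel of the coaction. We obtain a continuous equivariant map
\[
X(A)\times X(B)\times[0,1]\longrightarrow X(A\fj B),\qquad
(\sigma,\tau,t)\longmapsto(\sigma\ast\tau)\circ\ev_t.
\]
It is independent of $\tau$ at $t=0$ and of $\sigma$ at $t=1$. Thus $U(1)$-maps $S^{2m+1}\to X(A)$
and $S^{2l+1}\to X(B)$ yield a $U(1)$-map from $S^{2m+1}\ast S^{2l+1}\cong S^{2(m+l+1)+1}$ to
$X(A\fj B)$.
\end{proof}

Both of our upper bounds rest on the following standard fact.

\begin{lemma}\label{euler}
Let $N\geq1$, and let $F\colon X(A)\to\CC^k\setminus\{0\}$ be a continuous map such that
$F(z\cdot\sigma)=z^NF(\sigma)$. Then $\coind(A)<k$.
\end{lemma}

\begin{proof}
Composing $F$ with a $U(1)$-map $S^{2m+1}\to X(A)$ gives a nowhere vanishing section of
$\mathcal O(N)^{\oplus k}$ over $\CC P^m$. The Euler class of this bundle is $N^kc^k$, where $c$ is
the hyperplane class. It vanishes only if $m<k$.
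\end{proof}

For the rest of the section, fix a non-trivial irreducible representation $U$ of~$\G$.

\begin{thm}\label{finiteness}
If the action of $\G$ on $A$ is free, then $\coind(A)<\infty$.
\end{thm}

\begin{proof}
Choose $u\in H_U$ with $h(u^*u)=1$, and put $\psi:=h(u^*\,\cdot\,)$. Then $\|\psi\|\leq1$, and
$(\id\otimes\psi)(\Delta(H))\subseteq H_U$ by the orthogonality relations. By freeness, there are
$b_l,c_l\in A$ with
\[
\Big\|\sum_{l=1}^k(b_l\otimes1)\delta(c_l)-1\otimes u\Big\|<1.
\]
Put $a_l:=(\id\otimes\psi)(\delta(c_l))$. Coassociativity gives $a_l\in A_U$, and applying
$\id\otimes\psi$ to the estimate shows that $\sum_lb_la_l$ is invertible. Consequently, for every
$\sigma\in X(A)$, the vector
\[
F(\sigma):=(\sigma(a_1)\xi,\ldots,\sigma(a_k)\xi)
\]
is non-zero. By Lemma~\ref{circle}, it lies in the finite-dimensional space $(L_U^2)^k$, and
$F(z\cdot\sigma)=zF(\sigma)$. Now apply Lemma~\ref{euler}.
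\end{proof}

\begin{thm}\label{lower}
For every $\G$-C*-algebra $A$, we have $\coind(A)\leq\dim_{\rm WLT}(A)$.
\end{thm}

\begin{proof}
Let $\rho_0,\ldots,\rho_d$ be towers with $\sum_j\rho_j(\rt\otimes1)$ invertible, and let
$\sigma\in X(A)$. Since $\rho_j(\rt\otimes H_U)\subseteq A_U$, Lemma~\ref{circle}(2) allows us to
define linear operators
\[
T_j(\sigma)\colon L_U^2\longrightarrow L_U^2,\qquad
\lambda(b)\xi\longmapsto\sigma(\rho_j(\rt\otimes b))\xi,\qquad b\in H_U.
\]
They depend continuously on $\sigma$, and $T_j(z\cdot\sigma)=zT_j(\sigma)$.

Put $r_j:=\|\sigma(\rho_j(\rt\otimes1))\xi\|$. By Lemma~\ref{circle}(1), the positive functional
$b\mapsto\omega(\rho_j(\rt^2\otimes b))$ on $H$ is invariant, so it equals $r_j^2h$. Therefore
\[
\|T_j(\sigma)\lambda(b)\xi\|^2=\omega(\rho_j(\rt^2\otimes b^*b))=r_j^2\,\|\lambda(b)\xi\|^2.
\]
Since $\sum_j\rho_j(\rt\otimes1)$ is invertible, some $r_j$ is non-zero, and then $T_j(\sigma)$ is
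invertible. Thus
\[
F(\sigma):=(\det T_0(\sigma),\ldots,\det T_d(\sigma))
\]
satisfies the assumptions of Lemma~\ref{euler} with $N=\dim L^2_U$ and $k=d+1$.
\end{proof}

\begin{cor}\label{universal}
For every non-trivial compact quantum group $\G$ and every $n\geq0$,
\[
\coind(C(E_n^{\fj}\G))=\dim_{\rm WLT}(C(E_n^{\fj}\G))=\dim_{\rm LT}(C(E_n^{\fj}\G))=n.
\]
\end{cor}

\begin{proof}
The coindex is at least $n$ by Proposition~\ref{join}. Now use Theorem~\ref{lower}
and~\eqref{known}.
\end{proof}

\begin{rem}
In Proposition~\ref{join}, the two representations are rotated independently. This does not
preserve commutation relations between their ranges, so the argument does not apply to the
equivariant join. For that join, Chirvasitu and Passer \cite[Section~3]{CP} proved that no invariant
with these properties exists when $\G$ is dual to a non-trivial finite perfect
group.\hfill$\diamond$
\end{rem}

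\section{Equivariant joins of finite quantum groups}\label{sec:finite}

In this section, we compute the strong local-triviality dimension of $C(E_n^\Delta\G)$, assuming
that $1<\dim H<\infty$. We fix a prime $p$ dividing $\dim H$.

\subsection{Modules over the fusion algebra}
For a $\G$-C*-algebra $B$, let
\[
\Rep(B):=\bigsqcup_{d\geq0}\operatorname{Hom}(B,M_d(\CC))/U(d)
\]
be the space of classes of finite-dimensional representations, including the zero one. Each piece is
compact Hausdorff. Under direct sum, $\Rep(B)$ is the free commutative monoid on the irreducible
classes. The formula $\sigma\cdot\pi:=(\sigma\otimes\pi)\circ\delta$ makes $\Rep(H)$ a semiring, whose
unit is the counit~$\varepsilon$, and makes $\Rep(B)$ a right module over it.

For finite-dimensional $B$, let $R(B)$ be the $\Fp$-vector space on the irreducible classes. Then
$\Lambda:=R(H)$ is an algebra, and $R(B)$ is a right $\Lambda$-module. In particular, $\Lambda$ acts
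on $R(\CC)=\Fp$ through the dimension. Restriction along an equivariant $*$-homomorphism is
$\Lambda$-linear.

\begin{lemma}\label{noresolution}
The $\Lambda$-module $\Fp$ has no finite resolution by finitely generated projective modules.
\end{lemma}

\begin{proof}
Let $\tau(x)$ be the coefficient of $\varepsilon$ in $x\in\Lambda$. As $H$ is a semisimple Hopf
algebra, for irreducible $\pi$ and $\pi'$ we have $\tau(\pi\pi')=1$ if $\pi'$ is the dual $\bar\pi$,
and $\tau(\pi\pi')=0$ otherwise. Hence $\Lambda$ is a Frobenius algebra, and its finitely generated
projective modules are injective. A finite projective resolution of $\Fp$ would therefore split,
making $\Fp$ projective.

In that case $\dim\colon\Lambda\to\Fp$ splits, so there is $e\in\Lambda$ with $\dim e=1$ and
$ex=(\dim x)e$ for all~$x$. The coefficient of $\pi$ in $e$ is $\tau(e\bar\pi)=\tau(e)\dim\pi$. This
gives the contradiction
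\[
1=\dim e=\tau(e)\sum_\pi(\dim\pi)^2=\tau(e)\dim H=0\quad\text{in }\Fp.\qedhere
\]
\end{proof}

Next, we recall from \cite[Section~3]{CP} the description of the iterated join as an algebra of
functions on the simplex $\Sigma^n$ with vertex set $[n]:=\{0,\ldots,n\}$. Equip $H^{\otimes(n+1)}$
with the coaction $\delta=\id^{\otimes n}\otimes\Delta$. Define invariant subalgebras
$H^n_S\subseteq H^{\otimes(n+1)}$, for $S\subseteq[n]$, by $H^0_\emptyset:=\CC$, $H^0_{\{0\}}:=H$ and
\begin{equation}\label{recursion}
H_S^{n+1}:=\delta(H_S^n),\qquad H^{n+1}_{S\cup\{n+1\}}:=H_S^n\otimes H,\qquad S\subseteq[n].
\end{equation}
They increase with~$S$. Since $\Sigma^{n+1}$ is the cone over $\Sigma^n$, induction gives
\[
C(E_n^\Delta\G)=\{f\in C(\Sigma^n,H^{\otimes(n+1)})\mid f(t)\in H^n_{\supp t}\text{ for all }t\},
\]
where $\supp t$ is the set of vertices at which $t$ has a non-zero barycentric coordinate. This
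algebra contains $C(\Sigma^n)$ in its centre, and its fibre at $t$ is $H^n_{\supp t}$. Hence its
irreducible classes are the $\pi\circ\ev_t$, where $\pi$ is an irreducible class of $H^n_{\supp t}$,
and distinct pairs $(t,\pi)$ give distinct classes.

Define a complex of $\Lambda$-modules
\[
C^{(n)}_k:=\bigoplus_{S\subseteq[n],\ |S|=k+1}R(H_S^n),\qquad -1\leq k\leq n,
\]
whose differential $\partial$ is the alternating sum of the restriction maps.

\begin{lemma}\label{exact}
We have $C^{(n)}_{-1}=\Fp$, the modules $C_k^{(n)}$ are free for $k\geq0$, and $C^{(n)}$ is exact in
all degrees below~$n$. Moreover, $C^{(n)}$ is a subcomplex of $C^{(n+1)}$.
\end{lemma}

\begin{proof}
The map $\delta\colon H^n_S\to H_S^{n+1}$ is an equivariant isomorphism, and
$R(H_S^n\otimes H)=R(H^n_S)\otimes_{\Fp}\Lambda$ with $\Lambda$ acting on the second factor. By
\eqref{recursion}, this proves everything except exactness. It also identifies $C^{(n+1)}$, up to
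signs, with the mapping cone of the multiplication $\mu\colon C^{(n)}\otimes_{\Fp}\Lambda\to C^{(n)}$.
The chain map $x\mapsto x\otimes\varepsilon$ is a section of $\mu$, so $\mu$ is surjective on
homology. Thus, if the homology of $C^{(n)}$ is concentrated in degree $n$, then that of $C^{(n+1)}$
is concentrated in degree $n+1$. The induction starts with the surjection $\Lambda\to\Fp$.
\end{proof}

\subsection{The strong local-triviality dimension}
An equivariant $*$-homomorphism between joins need not respect their centres or the faces of the
simplices. Nevertheless, it induces a chain map. The proof adapts McCord's model of infinite
symmetric products \cite{Mc}. We refer to \cite{GJ} for the standard simplicial facts used in it.

\begin{prop}\label{chain}
If there is an equivariant $*$-homomorphism $\varphi\colon C(E_n^\Delta\G)\to C(E_m^\Delta\G)$, then
there is a $\Lambda$-linear chain map $C^{(m)}\to C^{(n)}$ that is the identity in degree~$-1$.
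\end{prop}

\begin{proof}
Define a simplicial commutative monoid $M^{(n)}$ and a simplicial $\Lambda$-module $N^{(n)}$ by
\[
M^{(n)}_k:=\bigoplus_{s\colon[k]\to[n]}\Rep(H^n_{\operatorname{im}s}),\qquad
N^{(n)}_k:=\bigoplus_{s\colon[k]\to[n]}R(H^n_{\operatorname{im}s}).
\]
Here $s$ runs over non-decreasing maps, and a simplicial operator $\theta\colon[l]\to[k]$ replaces
$s$ by $s\theta$ and restricts the representation. The normalized chain complex of $N^{(n)}$ is
$C^{(n)}_{\geq0}$. Geometric realization preserves finite products of countable simplicial sets, so
$|M^{(n)}|$ is a topological monoid and $|N^{(n)}|$ is a topological $\Lambda$-module.

Consider the map
\[
\Psi\colon|M^{(n)}|\longrightarrow\Rep(C(E_n^\Delta\G)),\qquad
\big(t,(\pi_s)_s\big)\longmapsto\bigoplus_s\pi_s\circ\ev_{s_*t},\qquad t\in\Sigma^k.
\]
It is well defined, continuous, additive and $\Rep(H)$-linear. We claim that it is a homeomorphism.
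By the simplicial identifications, every point of $|M^{(n)}|$ is a sum of points $(t,\pi_s)$ with $s$
injective, $t$ interior and $\pi_s$ irreducible. These generators are sent bijectively to the
irreducible classes, which generate the target freely. Hence $\Psi$ is bijective. Next, $M^{(n)}$ is
the disjoint union of its parts of fixed total dimension~$d$. A $k$-simplex in such a part involves
at most $d$ maps $s$, so it is degenerate when $k>nd$. Thus each part has compact realization, and
the claim follows.

We now have a continuous, additive and $\Rep(H)$-linear map
\[
|M^{(m)}|\cong\Rep(C(E_m^\Delta\G))\xrightarrow{\ \varphi^*\ }\Rep(C(E_n^\Delta\G))
\cong|M^{(n)}|\longrightarrow|N^{(n)}|.
\]
Its adjoint $M^{(m)}\to\Sing|N^{(n)}|$ extends to a map of simplicial $\Lambda$-modules
$N^{(m)}\to\Sing|N^{(n)}|$, because $M_k^{(m)}$ and $N^{(m)}_k$ are free on the same basis, as a
commutative monoid and as an $\Fp$-vector space respectively. The canonical map
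$N^{(n)}\to\Sing|N^{(n)}|$ is a $\Lambda$-linear weak equivalence, and hence a quasi-isomorphism on
normalized chains. Since $C^{(m)}_{\geq0}$ is a bounded complex of free modules, our map lifts, up to
chain homotopy, to a $\Lambda$-linear chain map $C_{\geq0}^{(m)}\to C^{(n)}_{\geq0}$.

Finally, the maps of spaces above preserve the total dimension modulo~$p$. This augmentation
vanishes on boundaries, so the lift preserves it too. Therefore the lift extends by the identity in
degree~$-1$.
\end{proof}

\begin{thm}\label{finite}
Let $\G$ be a non-trivial finite quantum group, and let $n\geq0$. There is no equivariant
$*$-homomorphism $C(E_n^\Delta\G)\to C(E_{n+1}^\Delta\G)$, and $\dim_{\rm SLT}(C(E_n^\Delta\G))=n$.
\end{thm}

\begin{proof}
Suppose that such a $*$-homomorphism exists, and put $C:=C^{(n+1)}$. By Proposition~\ref{chain}, we
get a $\Lambda$-linear chain map $f\colon C\to C^{(n)}\subseteq C$ with $f_{-1}=\id$ and $f_{n+1}=0$.
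By Lemma~\ref{exact}, we can inductively choose $\Lambda$-linear maps $s_k\colon C_k\to C_{k+1}$ with
$s_{-1}=0$ and
\[
\id-f_k=\partial s_k+s_{k-1}\partial,\qquad0\leq k\leq n.
\]
Both $\partial$ and $f_n$ vanish on $Z:=\partial C_{n+1}$, the latter because
$f_n\partial=\partial f_{n+1}$. Hence $\partial s_n=\id$ on $Z$, so $Z$ is isomorphic to a direct
summand of $C_{n+1}$. Thus
\[
0\longrightarrow Z\longrightarrow C_n\longrightarrow\cdots\longrightarrow C_0
\longrightarrow\Fp\longrightarrow0
\]
is a finite projective resolution, contradicting Lemma~\ref{noresolution}.

For $d<n$, evaluations at $0$ give an equivariant $*$-homomorphism
$C(E_n^\Delta\G)\to C(E_{d+1}^\Delta\G)$. By the first part, there is then none from
$C(E_d^\Delta\G)$ to $C(E_n^\Delta\G)$. This proves the second assertion.
\end{proof}

\begin{ex}
For a finite group $G$, we have $\Lambda=\Fp[G]$, and $C^{(n)}$ is the augmented cellular chain
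complex of $E_nG$. We recover the classical theorem (cf.~\cite{Do}). At the other extreme, let $H$
be the group algebra of the alternating group $A_5$. Its only character is the counit, and every
isotypic subspace of every $C(E_n^\Delta\G)$ contains a unitary \cite[Section~3]{CP}. So all
associated line bundles are trivial, and yet Theorem~\ref{finite} distinguishes these joins from one
another.\hfill$\diamond$
\end{ex}

\section{The Rokhlin dimension of actions on simple C*-algebras}\label{sec:rokhlin}

In this section, we construct actions on simple C*-algebras with prescribed dimension. Fix $n\geq0$
and a compact metrizable group $G$ that has non-trivial torsion or is not totally disconnected. Every
non-trivial compact Lie group is of this kind.

We choose a closed subgroup $K\subseteq G$ as follows. If $G$ is totally disconnected, $K$ is cyclic
of prime order~$p$. Otherwise, $K$ is the identity component. We also fix a representation
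$u\colon G\to U(N)$ that is non-trivial on $K$, and put $Q:=u(G)$. In the first case, $Q$ is finite.
In the second, $u(K)$ is the identity component of~$Q$.

\subsection{A simple inductive limit}
Let $X:=E_nG$, with the diagonal right action of~$G$. We write its points as $\sum_it_ig_i$.

\begin{lemma}\label{transitive}
For all $x,x'\in X$, there is a continuous $G$-map $f\colon X\to X$ with $f(x)=x'$.
\end{lemma}

\begin{proof}
For $n=0$, use a left translation. For $n\geq1$, permute the factors so that
$x=ag_0+(1-a)y_0\in G\ast E_{n-1}G$ with $a>0$. As $X$ is path connected, there is a path $\gamma$
from the neutral element of the first factor to $x'g_0^{-1}$. Put
\[
f(sg+(1-s)y):=
\begin{cases}
\frac{2s}{a}g+\left(1-\frac{2s}{a}\right)y,& s\leq a/2,\\[2pt]
\gamma\left(\min\{1,\frac{2s}{a}-1\}\right)g,& s\geq a/2.
\end{cases}
\]
This map has the required properties.
\end{proof}

Put $w:=2nN^2$ and $Y_j:=\prod_{0\leq i<j}\CC P^{2^iw}$ for $0\leq j\leq\infty$. We use the same
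letter for a point of $Y_j$ and for its projections to the earlier products. Let $\ell_i$ be the
hyperplane bundle of the $i$th factor, with a Hermitian metric. For finite $j$, define
\[
V_j:=\CC\oplus\bigoplus_{i<j}\ell_i^{\oplus2^i},\qquad
A_j:=\Gamma(X\times Y_j,\operatorname{End}V_j).
\]
The bundle $V_j$ has rank $2^j$. The group $G$ acts on $A_j$ by $\alpha_g(a)(x,y):=a(xg,y)$.

Choose a countable uniformly dense set of $G$-maps $X\to X$ and a countable dense subset of
$Y_\infty$. Let $(f_j,y_j)_{j\geq0}$ list every pair from these two sets infinitely often.
Identifying the fibre of $V_j$ at $y_j$ with $\CC^{2^j}$, we define equivariant embeddings
\[
\varphi_j\colon A_j\longrightarrow A_{j+1},\qquad
\varphi_j(a)(x,y):=a(x,y)\oplus\big(a(f_j(x),y_j)\otimes1_{\ell_j}\big).
\]
Let $A$ be the inductive limit, and let $\alpha$ be the induced action on it.

\begin{lemma}\label{simple}
The C*-algebra $A$ is a simple separable unital AH algebra. Moreover, $\dim_{\rm SLT}(A)\leq n$ and
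$\dim^{\rm c}_{\rm Rok}(\alpha)\leq n$.
\end{lemma}

\begin{proof}
Let $0\neq a\in A_j$. By Lemma~\ref{transitive}, for each $x\in X$ there is $i\geq j$ with
$a(f_i(x),y_i)\neq0$. By compactness, finitely many indices $i$ suffice for all~$x$. If $l$ exceeds
all of them, the value at $(x,y)$ of the image of $a$ in $A_l$ contains each of these matrices as a
direct summand. So this image vanishes nowhere, and generates $A_l$ as an ideal. Every non-zero
closed ideal of $A$ meets some $A_j$ non-trivially, whence $A$ is simple.

The inclusion $C(E_nG)=A_0\subseteq A$ gives $\dim_{\rm SLT}(A)\leq n$. The central copies of $C(X)$
in the algebras $A_j$ define an equivariant $*$-homomorphism $C(X)\to A_\infty\cap A'$. Composing it
with the $n+1$ coordinate towers of $C(E_nG)$ proves the last inequality.
\end{proof}

\subsection{The lower bound}
We use \v{C}ech cohomology, with coefficients in $\Fp$ if $K$ is finite and in $\mathbb Q$ otherwise.
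The following form of the Borsuk--Ulam theorem is all we need from topology.

\begin{lemma}\label{cohomological}
Let $n\geq1$, and let $Z\to X$ be a $G$-map from a compact metrizable space such that
$H^*(X/K)\to H^*(Z/K)$ is injective. Then $Z$ cannot be covered by $n$ invariant open sets, each
admitting a $G$-map to~$Q$.
\end{lemma}

\begin{proof}
Suppose that such a cover exists. First, let $K$ be finite. A generator of $H^n(BK)$ is non-zero on
$E_nK/K$, because $E_nK$ is $(n-1)$-connected. Since $E_nK\subseteq X$, it is non-zero on $X/K$, and
hence on $Z/K$. However, a partition of unity gives a $G$-map from $Z$ to $E_{n-1}Q$, which is a free
$K$-complex of dimension $n-1$. This is a contradiction.

Now let $K$ be connected, and put $Q_0:=u(K)$. Dividing a free compact $K$-space by $K\cap\ker u$
gives a principal $Q_0$-bundle over its orbit space. Define a characteristic class $\kappa$ of such
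bundles as the first Chern class of a non-trivial character if $Q_0$ is a torus, and as the second
Chern class of $Q_0\subseteq U(N)$ otherwise.

We claim that $\kappa^n\neq0$ on $E_nK/K$. Since $K$ is an inverse limit of connected Lie groups
mapping onto $Q_0$, the continuity of \v{C}ech cohomology allows us to assume that $K$ is a Lie
group. If $Q_0$ is a torus, there is a homomorphism from $L:=U(1)$ to $K$ on which the character is
non-trivial. Otherwise, there is one from $L:=SU(2)$ on which $u$ is non-trivial. In either case,
$\kappa$ pulls back to a non-zero multiple of the generator of the cohomology ring of $E_nL/L$,
which is $\CC P^n$ or $\mathbb HP^n$ respectively. This proves the claim.

Therefore $\kappa^n\neq0$ on $X/K$, and hence on $Z/K$. On the other hand, there is a $Q_0$-map
$Q\to Q_0$. So the bundle over $Z/K$ is trivial on each member of a cover by $n$ open sets, which
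forces $\kappa^n=0$.
\end{proof}

\begin{prop}\label{notowers}
If $n\geq1$, there are no towers $\rho_1,\ldots,\rho_n$ in $A_\infty$ such that
$\sum_i\rho_i(\rt\otimes1)$ is invertible.
\end{prop}

\begin{proof}
Suppose that such towers exist. We will produce a space $Z$ contradicting
Lemma~\ref{cohomological}.

\emph{Step 1: passing to a finite stage.}
View $u$ as an element of $M_N(C(G))$, and put $u_i:=\rho_i(\rt\otimes u)\in M_N(A_\infty)$. Then
$\alpha_g(u_i)=u_iu(g)$. Represent $u_i$ by a bounded sequence $u_i^{(l)}\in M_N(A_{j_l})$. By
dominated convergence, replacing $u_i^{(l)}$ with $\int_G\alpha_g(u_i^{(l)})u(g)^{-1}\,dg$ does not
change its class. So we may assume that
\begin{equation}\label{equivariance}
u_i^{(l)}(xg,y)=u_i^{(l)}(x,y)\,u(g).
\end{equation}
Let $B_l\subseteq A_{j_l}$ be the unital C*-algebra generated by the entries of
$u_1^{(l)},\ldots,u_n^{(l)}$.

There is an open set $T\subseteq M_N(\CC)$ that contains $(0,\infty)Q$, is invariant under right
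multiplication by $Q$, and admits a $Q$-map to $Q$. To obtain this map, divide a matrix by its norm
and apply the nearest-point projection of a tubular neighbourhood of~$Q$.

We claim that, for all large $l$, every character $\chi$ of $B_l$ satisfies $\chi(u_i^{(l)})\in T$
for some~$i$. Otherwise, choose offending characters for infinitely many $l$. Their limit along a
free ultrafilter is a character $\chi$ of $\prod_lB_l/\bigoplus_lB_l\subseteq A_\infty$ with
$\chi(u_i)\notin T$ for all~$i$. By the Stone--Weierstrass theorem, this algebra contains
$\rho_i(C_0((0,1]\times Q))$. Since $\sum_i\rho_i(\rt\otimes1)$ is invertible, some
$\chi\circ\rho_i$ is non-zero on $C_0((0,1]\times Q)$, and so is the evaluation at a point $(s,q)$.
Then $\chi(u_i)=sq\in T$, a contradiction. Fix $l$ as in the claim, and put $j:=j_l$.

\emph{Step 2: the set of joint eigenvectors.}
Let $\eta$ be the unit section of the trivial summand of $V_j$, and let $V'$ be the complement of
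that summand. Let $Z\subseteq X\times Y_j$ be the set of points at which $\eta$ is an eigenvector of
all $nN^2$ entries of the matrices $u_i^{(l)}$ and of their adjoints. It is closed, and it is
$G$-invariant by \eqref{equivariance}. At each point of $Z$, the vector state of $\eta$ is a
character of~$B_l$. Applying it to $u_i^{(l)}$ defines a continuous $G$-map
$m_i\colon Z\to M_N(\CC)$. By Step~1, the $n$ invariant open sets $m_i^{-1}(T)$ cover $Z$, and each
of them admits a $G$-map to~$Q$.

\emph{Step 3: the Euler class.}
Apply the entries and their adjoints to $\eta$, and project to $V'$. By \eqref{equivariance}, the
resulting $w=2nN^2$ sections form an equivariant section of $V'\otimes W$, where $W$ is a
$w$-dimensional complex representation of~$Q$. Its zero set is $Z$. It descends to a section, with
zero set $Z/K$, of a vector bundle over $(X/K)\times Y_j$ of rank $w(2^j-1)=\dim_\CC Y_j$.

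Let $e$ be the Euler class of this bundle. On each slice $\{\mathrm{pt}\}\times Y_j$, it restricts to
$\prod_{i<j}c_1(\ell_i)^{2^iw}$, which is the orientation class $[Y_j]$. Hence, for
$\theta\in H^*(X/K)$, the K\"unneth component of $(\theta\times1)\smile e$ of top degree in $Y_j$ is
$\theta\times[Y_j]$. If $\theta\times1$ vanishes on $Z/K$, then it vanishes on a neighbourhood of
$Z/K$. As $e$ vanishes off $Z/K$, we get $(\theta\times1)\smile e=0$, whence $\theta=0$. Thus
$H^*(X/K)\to H^*(Z/K)$ is injective. Together with Step~2, this contradicts
Lemma~\ref{cohomological}.
\end{proof}

\begin{thm}\label{rokhlin}
Let $G$ be a compact metrizable group that has non-trivial torsion or is not totally disconnected.
For every $n\geq0$, there is an action $\alpha$ of $G$ on a simple separable unital AH algebra $A$
such that
\[
\dim_{\rm Rok}(\alpha)=\dim^{\rm c}_{\rm Rok}(\alpha)
=\dim_{\rm WLT}(A)=\dim_{\rm LT}(A)=\dim_{\rm SLT}(A)=n.
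\]
\end{thm}

\begin{proof}
All five numbers are at most $n$ by Lemma~\ref{simple} and \eqref{known}. Both $A$ and
$A_\infty\cap A'$ are contained in $A_\infty$, and a family of fewer than $n$ towers can be padded
with zeros. So all five numbers are at least $n$ by Proposition~\ref{notowers} and~\eqref{known}.
\end{proof}

\begin{rem}
The groups not covered by Theorem~\ref{rokhlin} are the torsion-free profinite ones. The construction
cannot work for all of them. Indeed, the Rokhlin dimension of the action on $A$ is bounded by that of
the action on $C(E_nG)$, and for the $p$-adic integers the latter is at most $3$ by
\cite[Section~5.2]{GHTW}.\hfill$\diamond$
\end{rem}

\section{The noncommutative Borsuk--Ulam theorems}

In this section, we deduce the Borsuk--Ulam theorems for general actions from the results of
Sections~\ref{sec:coindex} and~\ref{sec:finite}. For the free join, freeness of the action is the
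only assumption.

\begin{thm}\label{main}
Let a non-trivial compact quantum group $\G$ act freely on a unital C*-algebra~$A$. Then there is no
equivariant $*$-homomorphism
\[
A\longrightarrow A\fj C(\G).
\]
More generally, there is none from $A$ to $A\fj B$ if the $\G$-C*-algebra $B$ has a regular
representation.
\end{thm}

\begin{proof}
By assumption, $\coind(B)\geq0$. If such a $*$-homomorphism existed, \eqref{monotone} and
Proposition~\ref{join} would give
\[
\coind(A)\geq\coind(A\fj B)\geq\coind(A)+1.
\]
This is impossible, since $-1\leq\coind(A)<\infty$ by Theorem~\ref{finiteness}.
\end{proof}

The first part of the next corollary was proved for classical groups in \cite[Section~6]{GHTW}.

\begin{cor}
Let $\G$ be a non-trivial compact quantum group. For no $n$ is there an equivariant
$*$-homomorphism $C(E_n^{\fj}\G)\to C(E_{n+1}^{\fj}\G)$. Moreover, no unital C*-algebra with a free
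action of $\G$ maps equivariantly to all $\G$-C*-algebras of finite local-triviality dimension.
\end{cor}

\begin{proof}
Combine \eqref{monotone} with Corollary~\ref{universal} and Theorem~\ref{finiteness}.
\end{proof}

We end with a result on the original conjecture of \cite{BDH}. It is a counterpart of
\cite[Theorem~6.8]{GHTW} in which the subgroup need not be classical.

\begin{thm}
Let $\delta$ be an action of a compact quantum group $\G$ on a unital C*-algebra~$A$. Suppose that
$\G$ has a non-trivial finite quantum subgroup $\mathbb K$ whose induced action on $A$ has finite
strong local-triviality dimension. Then there is no equivariant $*$-homomorphism
$A\to A\circledast^\delta C(\G)$.
\end{thm}

\begin{proof}
We use the reduction of \cite{DHN} and the iteration of \cite{Pa}. The surjection
$C(\G)\to C(\mathbb K)$ induces a $\mathbb K$-equivariant $*$-homomorphism between the corresponding
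joins, so we may assume that $\G=\mathbb K$. Suppose that there is an equivariant $*$-homomorphism
$A\to A\circledast^\delta H$. Evaluation at $1$ gives an equivariant $*$-homomorphism $A\to H$. Given
one from $A$ to $C(E_m^\Delta\G)$, we obtain
\[
A\longrightarrow A\circledast^\delta H\longrightarrow
C(E_m^\Delta\G)\circledast^\delta H=C(E_{m+1}^\Delta\G).
\]
Hence $A$ maps equivariantly to every $C(E_m^\Delta\G)$. For $n:=\dim_{\rm SLT}(A)$, the composition
$C(E_n^\Delta\G)\to A\to C(E_{n+1}^\Delta\G)$ contradicts Theorem~\ref{finite}.
\end{proof}

\end{document}
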